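# Semilinearity of Pushdown Vector Addition Systems is Hyper-Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushdown vector addition systems with states (PVASS) combine recursion with the counters of a Petri net. Their reachability problem was recently shown to be decidable in hyper-Ackermannian time, but its best lower bound is still the Ackermann bound inherited from Petri nets. We determine the complexity of another basic question about these systems: whether the reachability set is semilinear. It is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. The same question is Ackermann-complete without a stack, so the stack makes it strictly harder. The upper bound rests on a quantitative geometric decomposition, which we prove for grammars whose rules are arbitrary monotone relations admitting such a decomposition. As corollaries, we bound the size of semilinear presentations and determine the complexity of comparing two reachability sets when one of them is semilinear.

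## 1 Introduction

The reachability set of a vector addition system (VAS) need not be semilinear. When it is, a finite presentation reduces many questions about the system to Presburger arithmetic. Hauschildt [11] proved that semilinearity is decidable, and Leroux [13] showed that semilinear reachability sets are flat. Guttenberg, Raskin and Esparza [9] derived decidability from a geometric decomposition of reachability sets. Building on it, Guttenberg, Czerwiński and Lasota [7] proved that semilinearity is Ackermann-complete, like reachability [4, 14].

A PVASS is a VAS with control states and a stack. Its *reachability set* consists of the counter vectors with which it can reach the final state with empty stack. Guttenberg, Keskin and Meyer [8] decide reachability for PVASS with $d$ counters in $\mathbf F_{\omega^{d+3}}$. PVASS can weakly compute every fast-growing function $F_\alpha$ with $\alpha<\omega^\omega$ [15, 16]. They cannot weakly compute the inverses [15], which the usual hardness proofs need. To our knowledge, the literature contains no upper bound for semilinearity of PVASS, and no lower bound beyond Ackermann. We prove:

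**Theorem 1.1.** *Deciding whether the reachability set of a PVASS is semilinear is $\mathbf F_{\omega^\omega}$-complete. In fixed dimension $d\ge 10$ the problem is in $\mathbf F_{\omega^{O(d^2)}}$ and is $\mathbf F_{\omega^{d-9}}$-hard. If the set is semilinear, a presentation is computable within the same upper bounds.*

The lower bound needs no inverses. A single non-semilinear slice makes a set non-semilinear, and we place such a slice where only a maximal run of a weak computer can reach it. Most of the work goes into the upper bound, which starts from the following decomposition.

**Theorem 1.2.** *There is a constant $c_0$ such that the following holds. Let $A$ be the reachability set of a PVASS of dimension $d$, and let $S$ be semilinear. Assume that the PVASS and $S$ have size at most $n$, where $n\geq c_0$, and put $f=F_{\omega^{4d+c_0}}$. Then $A\cap S$ is contained in a union of linear sets $b+P\mathbb N^p$ of size at most $f(n)$, each with the following property. For every $k\ge n$, the point $b+Pc$ belongs to $A\cap S$ whenever all entries of $c$ are at least $f(k)$ and within a factor $k$ of each other.*

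This alone does not decide semilinearity. The set $\{(x,y)\mid y\le x^2\}$ and its union with $\{(x,y)\mid x\ge m\}$ both have small decompositions, however large $m$ is, and only the second is semilinear. We therefore prove Theorem 1.2 for a larger class of systems, which we call monotone grammars. This class can describe tuples of runs that embed into one another, and hence the linear sets obtained by pumping. From the decomposition of this set of tuples we extract a bounded semilinear presentation.

Our decompositions are a variant of the asymptotic overapproximations of [7], which refine the hybridizations of [9]. From [8] we take two ideas: balanced derivation trees, and relaxing one counter on each side of a context. We replace the coverability grammars of [8] by a direct bound on the shape of runs that cannot be pumped (Lemma 5.2).

Section 2 contains preliminaries. Section 3 introduces approximable sets, and Section 4 monotone automata and grammars. Section 5 proves Theorem 1.2. Section 6 proves Theorem 1.1 and its corollaries.

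## 2 Preliminaries

### 2.1 Semilinear sets and dimension

We write $|x|$ for the maximum norm. For $b\in\mathbb Z^D$ and an integer matrix $P$ with $p$ columns, called *periods*, the set $L(b,P)=b+P\mathbb N^p$ is *linear*. Finite unions of linear sets are *semilinear*. The *size* of a presentation is the maximum of $D$, the number of linear sets, the numbers of periods, and the norms of all its vectors. Boolean operations, linear images and preimages, and conversions from and to Presburger formulas increase size at most elementarily [1, 10].

The *dimension* of a nonempty set is the least $e$ such that finitely many affine spaces of dimension $e$ cover it. The empty set has dimension $-1$. The dimension of $L(b,P)$ is the rank of $P$.

**Lemma 2.1** (cf. [9, 13]). *Let $x\in b+\operatorname{span}(P)$ be integral. The points of $(x+P\mathbb Z^p)\cap(b+\operatorname{cone}(P))$ outside $L(x,P)$ form a set of dimension less than the rank of $P$.*

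*Proof.* The monoid $P\mathbb N^p$ contains a translate of $P\mathbb Z^p\cap\operatorname{cone}(P)$. So the missing points are within bounded distance of the hyperplanes of the facets. ∎

**Lemma 2.2.** *Consider a system of linear equations over $\mathbb N$ in which a vector $c$ of unknowns occurs only through the product $Pc$. Its solutions form a union of linear sets of elementary size, whose common periods generate the homogeneous solutions. Either every entry of $c$ is positive in some period, or the values of $Pc$ on the periods lie in a proper face of $\operatorname{cone}(P)$.*

*Proof.* The first claim is standard [1]. If the values lie in no proper face, their sum is in the relative interior of the cone. A multiple of the sum then equals $Pc'$ with $c'$ positive, and this gives a homogeneous solution with $c=c'$. ∎

We also use the Steinitz lemma [6]: any $m$ vectors of $\mathbb Q^D$ with norm at most $\Delta$ and sum $s$ can be ordered so that the $l$-th partial sum is within $2D\Delta$ of $\frac lm s$, for every $l$.

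### 2.2 Fast-growing bounds

Let $F_0(n)=n+1$, $F_{\alpha+1}(n)=F_\alpha^{n+1}(n)$ and $F_\lambda(n)=F_{\lambda[n]}(n)$. The fundamental sequences, the classes $\mathbf F_\alpha$ and their reductions are those of [19]. Define operators on functions by
$$(J_0f)(n)=f^{n+1}(n),\qquad (J_{r+1}f)(n)=(J_r^{\,n+1}f)(n).$$
Then $J_r^cF_0=F_{\omega^r\cdot c}$. A *bound* is a nondecreasing function $f$ with $f(n)\ge2^n$. The operators are monotone, and $f\le J_rf\le J_{r+1}f$. We evaluate bounds only at arguments exceeding a suitable absolute constant.

A construction has *order $r$* if it turns a bound $f$ into the bound $J_r^cf$, for an absolute constant $c$. We use three rules.

- Applying an elementary function, or composing $f$ with itself elementarily often, has order $0$.
- A fixed number of constructions of order $r$ has order $r$.
- Elementarily many successive constructions of order $r$ have order $r+1$, because $(J_r^mf)(n)\le(J_{r+1}f)(m+n)$.

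Within a proof, *small* means bounded by the bound obtained so far, up to a construction of order $0$, at the current size parameter.

**Lemma 2.3** ([5, 20]). *Let $v_0,v_1,\ldots\in\mathbb N^D$ satisfy $D\le n$ and $|v_j|\le f^j(n)$, and assume $v_j\not\le v_l$ whenever $j<l$. Then all norms $|v_j|$ are at most $(J_0^{O(D)}f)(n)$. In particular, this bound has order $1$.*

### 2.3 Pushdown vector addition systems

We present a PVASS of dimension $d$ as a context-free grammar $G$ whose terminals are vectors of $\mathbb Z^d$. The usual translation between pushdown automata and grammars makes this equivalent [15]. The set $\operatorname{Reach}(G)$ consists of the sums of those words of $G$ whose prefix sums all lie in $\mathbb N^d$. We may assume that all rules have the form $X\to YZ$ or $X\to a$. The size of $G$ bounds $d$, the number of rules, and the norms of the terminals.

## 3 Approximable Sets

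**Definition 3.1.** An *$(f,n)$-cover* of $A\subseteq\mathbb Z^D$ is a semilinear presentation, of size at most $f(n)$, of a superset of $A$, such that each of its linear sets $L(b,P)$ satisfies
$$b+Pc\in A\quad\text{whenever, for some }k\ge n,\quad f(k)\le c_i\le kc_j\ \text{ for all }i,j. \tag{1}$$
The set $A$ is *$(f,N)$-approximable* if $A\cap S$ has an $(f,n)$-cover for every $n\ge N$ and every semilinear $S$ of size at most $n$.

Up to order $0$ it suffices to consider linear $S$. We make three observations.

- **(O1)** A nonempty set with a cover has a small element.
- **(O2)** Affine equations valid on $A$ are valid on its cover. A linear form bounded from below on $A$ is nonnegative on all periods of the cover.
- **(O3)** If $N'\le f(N)$, then an $(f,N')$-approximable set is $(f\circ f,N)$-approximable, and likewise for covers.

By (O3) we may replace $N$ by any small number. We do so tacitly, and omit $(f,N)$ when it is clear.

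**Lemma 3.2.** *Let $A_1,\dots,A_m$ be approximable, with at most $N$ coordinates in total. Their product is approximable. So are unions of such sets, intersections with small semilinear sets, and images under small linear maps. These constructions have order $0$.*

*Proof.* Only the product needs an argument. Let $S$ be linear, with projections $S_1,\dots,S_m$. We use induction on $\sum_i\dim S_i$.

Cover each $A_i\cap S_i$, and choose one set $L(b_i,P_i)$ from each cover, in all possible ways. Apply Lemma 2.2 to the system expressing $(b_i+P_ic_i)_i\in S$. The images of its linear sets of solutions are linear sets $S'\subseteq S$. Together they contain all points of the product that lie in $S$.

Suppose every entry of every $c_i$ is positive in some period. Take coefficients for $S'$ with minimum $t$ and ratios at most $k$. The corresponding entries of the $c_i$ lie between $t$ and $k't$, for a small multiple $k'$ of $k$. So (1) holds for $S'$ as soon as $t\ge f(k')$.

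Otherwise, for some $i$, the $i$-th projection of $S'$ has dimension less than the rank of $P_i$. This rank is at most $\dim S_i$ by (O2), so we recurse on $S'$. The recursion depth is at most $N$. ∎

In particular, sums and compositions of a small number of approximable sets are approximable.

**Lemma 3.3.** *Up to order $0$, the covers of an approximable set can be chosen so that every base $b$ belongs to the covered set.*

*Proof.* Replace $b$ by $b+P(t,\dots,t)$ with $t=f(n)$. This preserves (1). By Lemma 2.1, the points lost form a small semilinear set of lower dimension, on which we recurse. ∎

The next lemma follows Valk and Jantzen [21].

**Lemma 3.4.** *The minimal elements of an approximable subset of $\mathbb N^D$, with $D\le N$, are small.*

*Proof.* Let $x$ be minimal and $k\ge N$. By (O1), some element $y$ agrees with $x$ on all coordinates where $x_i\le k$, and has norm at most a number $k'$ that is small in terms of $k$. If $|x|>k$, then some coordinate of $x$ lies in $(k,k']$, since otherwise $y<x$. Iterate at most $D$ times. ∎

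## 4 Monotone Automata and Grammars

### 4.1 Monotone relations

Fix finitely many counters and a subset $H$ of *hard* counters. A *configuration* is an integer vector that is nonnegative on $H$. An *interface* is a pair $(x,y)$ of configurations. Its *entry* is $x$, its *exit* is $y$, and its *effect* is $y-x$.

A set $R$ of interfaces is *monotone* if $(x,y)\in R$ implies $(x+z,y+z)\in R$ for every configuration $z$. Taking the monotone closure preserves approximability, by Lemma 3.2. A *move* is the monotone closure of a single interface, whose norm is the norm of the move. A move is *enabled* at the configurations that dominate its entry on $H$.

To *relax* a hard counter $i$ means to remove it from $H$ and to close relations under all translations in coordinate $i$.

We measure the requirements of a relation with a distinguished counter outside $H$, the *clock*. A monotone relation $R$ is *timed* if every $(x,y)\in R$ has clock effect $\ell\ge0$, and stays in $R$ when it is translated so that each hard $x_i$ becomes $\min(x_i,\ell)$. Such an interface decreases each hard counter by at most $\ell$. Hence timed relations are closed under composition. Moreover, a small interface of a relaxed timed relation lifts to a small interface of the relation itself.

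Every monotone approximable relation can be made timed, at order $0$. Add a new counter, allow $(x,y)$ to increase it by any $\ell\ge|x|$, and take the monotone closure.

### 4.2 From pumps to covers

Let $R$ be monotone and timed, and let $S$ be a linear set of interfaces. A hard coordinate of the entry or the exit is *constant* if it is constant on $S$, and *free* otherwise. We write composition of relations from left to right.

**Definition 4.1.** A *pump for $S$* is a pair of moves $m,m'$ with $mRm'\subseteq R$ such that:

- on each constant coordinate of the entry, the entry of $m$ is at most the constant and the effect of $m$ is positive;
- on each constant coordinate of the exit, the exit of $m'$ is at most the constant and the effect of $m'$ is negative.

Suppose that $m_1Rm_2Rm_3\subseteq R$ for moves $m_1,m_2,m_3$ of norm at most $N$ and total effect $h$. If $E$ is the set of effects of $R$, then $M=E+h$ is closed under addition.

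**Lemma 4.2.** *In this situation, let $\mathcal D$ be a semilinear set of interfaces of size at most $N$. Assume the following for all $n\ge N$.*

1. *$M$ is the additive closure of an $(f,N)$-approximable set $A$.*
2. *Let $\varphi$ be an integer linear form that is nonnegative and not identically zero on $M$, and let $|\varphi|,|a|\le n$. Then $\{(x,y)\in R\mid\varphi(y-x)=a\}$ is $(f,n)$-approximable.*
3. *For every linear $S\subseteq\mathcal D$ of size at most $n$, either $R\cap S$ has an $(f,n)$-cover, or $S$ has a pump of norm at most $f(n)$.*

*Then $R\cap\mathcal D$ is approximable, at order $0$.*

*Proof.* Cover $A$ by sets $L(b_j,P_j)$ with $b_j\in A$, using Lemma 3.3. Let $\Pi$ be the matrix of all these bases and periods. Every element of $M$ is a natural combination of the columns of $\Pi$. By (O2), $M$ and $\Pi$ have the same span.

We cover $R\cap S$ by induction on the dimension of the linear set $S\subseteq\mathcal D$. By assumption 3 we may assume that $S$ has a pump $m,m'$. Apply Lemma 2.2 to the system
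$$(x,y)\in S,\qquad y-x+h=\Pi c.$$
This yields linear sets $S'\subseteq S$ whose union contains $R\cap S$.

If the second alternative of Lemma 2.2 holds, take a small form $\varphi$ defining the face. Then $\varphi(y-x)$ is constant on each $S'$, and assumption 2 applies. If a free coordinate of $S$ is constant on $S'$, then $\dim S'<\dim S$ and we recurse. We show that in the remaining case $S'$ satisfies (1).

Let $(x,y)\in S'$ have coefficients with minimum $t$ and ratios at most $k$. We write $\Delta$ for various numbers that are small in terms of $k$ and independent of $t$. We assume that $t$ exceeds a threshold that is small in terms of $k$. The free coordinates of $(x,y)$ are at least $t$, and the entries of $c$ lie in $[t,\Delta t]$.

*Pumping.* Put $q=\lceil\sqrt t\,\rceil$. Apply $m$ forwards from $x$ and $m'$ backwards from $y$, each $q$ times. We obtain an interface $(x',y')$ whose hard coordinates are all at least $q$. It suffices to prove $(x',y')\in R$. The total effect of $m$ and $m'$ is a difference of two elements of $M$, so it equals $\Pi c'$ for some integral $c'$ with $|c'|\le\Delta$. Therefore
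$$y'-x'+h=\Pi(c-qc'),$$
with all coefficients in $[t/2,\Delta t]$.

*Splitting.* Let $s$ be the threshold that (1) gives, in the cover of $A$, for the ratio $5\Delta$. Put $\mu=\lfloor t/2s\rfloor$. For each $j$, split the coefficients of $P_j$ into $\mu$ nearly equal integer vectors. Their entries lie in $[s,5\Delta s]$. Together with one copy of $b_j$, each of them gives an element of $A$. At least $\mu$ copies of $b_j$ are available, and the unused copies are themselves elements of $A$. So $y'-x'+h$ is a sum of $\nu\le\Delta t$ vectors $a_l\in A$ of norm at most $\Delta$.

*Assembling.* Since $R$ is timed, it realizes the effect $a_l-h$ from every configuration whose hard counters are at least $\Delta$. Order the $a_l$ by the Steinitz lemma, and put these effects at the leaves of a balanced binary tree. Combine them by $m_1Rm_2Rm_3\subseteq R$ at each of the $\nu-1$ inner nodes. The total effect is $y'-x'$.

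After $l$ leaves, each $m_i$ has been executed $l\pm O(\log\nu)$ times. So all intermediate vectors are within $\Delta\log t$ of the segment from $x'$ to $y'$. Since $q\ge\Delta\log t+\Delta$, every step is enabled. ∎

### 4.3 Monotone automata

A *monotone automaton* is a finite graph whose edges carry monotone relations. Let $R_{p,q}$ be the set of interfaces of runs from state $p$ to state $q$. The following is a variant of a theorem of [7]. We include a proof because we need a bound relative to $f$.

**Proposition 4.3.** *If a monotone automaton has at most $N$ states, edges and counters, and its edge relations are approximable, then every $R_{p,q}$ is approximable. This construction has order $1$.*

*Proof.* Add a clock and delete empty edges. Let $W$ be the span of the effects of cycles, and call $r=|H|+\dim W$ the *rank*. We prove the bound $J_0^{c(r+1)}f$ by induction on $r$, which suffices since $r\le2N+1$. The induction hypothesis will only be applied to automata whose edges arise from the given ones at order $0$. So each rank adds a constant to the exponent.

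Every run consists of at most $N$ cycles and $N$ edges. It therefore suffices to treat $R=R_{p,p}$ in a strongly connected automaton. We apply Lemma 4.2 with identity moves $m_i$. Then $M$ is the set of effects of $R$, and it spans $W$.

*Assumption 1.* If $H\ne\emptyset$, relax a counter. This lowers the rank and preserves effects, so we can take $A=M$.

If $H=\emptyset$ and there is one state, let $A$ consist of $0$ and the effects of the edges. The case of $H=\emptyset$ and several states reduces to this one. Indeed, the effects of runs are exactly the sums of the effect of a path of length at most $N^2$ and of effects of simple cycles on the states it visits. For each such path, these cycles are the edges of a one-state automaton of rank at most $r$.

*Assumption 2.* Fix small runs between $p$ and every state, in both directions. Consider a cycle at $p$ with $\varphi$-effect $a$. Any prefix, and the corresponding suffix, can be completed to a cycle at $p$ by one of the fixed runs. Since $\varphi\ge0$ on $M$, the prefix has small $\varphi$-effect. Store this value in the state. The cycles of the new automaton have effects in $W\cap\ker\varphi$, so its rank is lower.

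*Assumption 3.* For $H=\emptyset$, identity moves form a pump. Otherwise let $S$ have size at most $n$. Call a configuration *high* if all hard counters are at least $K$. Choose $K$ small, but so large that the fixed runs, applied forwards or backwards to a high configuration, are enabled and leave all hard counters above $n$.

For $T\subseteq H$, a configuration (with its state) is *$T$-pumpable* if it can reach a high configuration after the counters in $T$ are raised suitably. This is an upward-closed condition on the counters in $H\setminus T$.

For $T\ne\emptyset$, apply the induction hypothesis with $T$ relaxed, followed by Lemma 3.4, (O1) and timedness. We obtain a small $B$ such that every $T$-pumpable $v$ has a *witness*. This is a run to a high configuration, with interface of norm less than $B$, whose entry is at most $v$ on $H\setminus T$. We have:

- **(P1)** If $v$ is $(T\cup\{i\})$-pumpable and $v_i\ge B$, then $v$ is $T$-pumpable.
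- **(P2)** If $v$ is not $T$-pumpable, then neither is any configuration reachable from $v$.

Call $v$ *ready* if, for some $i$, it is $\{i\}$-pumpable and $v_i\ge B$. Then some witness is enabled at $v$.

Follow a run without ready configurations, starting with $T=\emptyset$, and add a counter to $T$ whenever it is at least $B$. Once $T\neq\emptyset$, the current configuration is not $T$-pumpable, by (P1) and (P2). Every configuration is $H$-pumpable, so $T$ never becomes $H$. Thus the run, even with one further edge appended, has at most $2|H|+1$ factors, each an edge or a run in which some hard counter stays below $B$.

Let $R^\circ$ denote the relations given by all runs of this form. They are approximable, since storing a bounded counter in the state and relaxing it lowers the rank.

If $R\cap S\subseteq R^\circ$, we have a cover. Otherwise some run with interface in $S$ has a ready configuration, and its prefix up to the first one belongs to $R^\circ$. By (O1), there is a run with small interface that starts with the constants of $S$ and ends where a witness is enabled. Append the witness and the fixed run to $p$. This is the move $m$. The same argument, applied backwards, gives either a cover or the move $m'$. ∎

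### 4.4 Monotone grammars

A *monotone grammar* has rules of three forms. A *run* is a derivation tree with an interface $(x,y)$ at every node, subject to the following conditions.

- For a rule $X\to R$, with $R$ monotone, the node is a *leaf* and $(x,y)\in R$.
- For a rule $X\to YZ$, the children have interfaces $(x,z)$ and $(z,y)$ for some $z$.
- For a rule $X\to Q[Y]$, the only child has an interface $(x',y')$ with $((x,y),(x',y'))\in Q$. Here $Q$ is monotone as a relation on pairs: a configuration may be added to $x,x'$, and independently another one to $y,y'$.

Let $R_X$ be the set of root interfaces of runs of $X$. A *context* is a run with one subtree replaced by a hole. Contexts define a monotone relation from root interfaces to hole interfaces. The two steps of $Q$, from $x$ to $x'$ and from $y'$ to $y$, are its *sides*. Relaxing and timing apply to each side separately. If all rules are timed, then so are $R_X$ and both sides of every context.

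**Theorem 4.4.** *Consider a monotone grammar with $d\le N$ counters and at most $N$ nonterminals and rules. If the relations in its rules are $(f,N)$-approximable, then every $R_X$ is $(J_{4d+5}f,N)$-approximable.*

This implies Theorem 1.2. A PVASS is a monotone grammar whose relations are moves, and semilinear sets are approximable with an elementary bound.

We first treat two classes of runs, under the hypotheses of Theorem 4.4. Both lemmas have order $1$.

**Lemma 4.5.** *The interfaces of the runs whose non-leaf nodes lie on at most $N$ branches form an approximable set.*

*Proof.* The step from a node to a child whose sibling, if any, is a leaf is a monotone approximable relation on interfaces. A path of such steps is therefore a run of a monotone automaton. The runs in question consist of at most $2N$ such paths, joined at forks. Apply Proposition 4.3 and Lemma 3.2. ∎

Given $B\le N$, call a configuration *low* if its hard counters are all below $B$.

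**Lemma 4.6.** *Some approximable subset of $R_X$ contains the interfaces of all runs in which every non-leaf node has a low entry or a low exit.*

*Proof.* An *anchor* is a non-leaf node with low entry and low exit. Its *type* consists of its nonterminal and the hard coordinates of its interface.

A non-leaf node that is not an anchor has at most one child that is neither a leaf nor an anchor. To see this, suppose it has two children and, say, its entry is low and its exit is not. If the middle configuration is low, the left child is a leaf or an anchor. Otherwise the right child is a leaf. Consequently, cutting the run at the anchors yields *blocks* with at most two branches.

For each type $\alpha$, add a counter $z_\alpha$ that is not hard. Also add a leaf rule whose move has the hard entry and exit of $\alpha$, increments $z_\alpha$, and changes nothing else. By Lemma 4.5, the runs of this grammar with at most two branches give approximable relations. So the set $A_\alpha$ of effects, on the counters outside $H$, of such runs with root type $\alpha$ is approximable.

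Now form a one-state automaton on these counters, in which the $z_\alpha$ are hard. For each $\alpha$ it has an edge that decrements $z_\alpha$ and then adds an element of $A_\alpha$. Take a run of $X$ with at most two branches, started with all $z_\alpha=0$, and follow it by a run of the automaton that brings all $z_\alpha$ back to zero. By Proposition 4.3 the resulting relation is approximable, and it contains the required interfaces.

It is contained in $R_X$. Indeed, by induction on its length, a run of the automaton from $z$ to $0$ has, on the old counters outside $H$, the total effect of a family of genuine runs, with $z_\alpha$ runs of type $\alpha$ for each $\alpha$. By monotonicity these runs can replace the new leaves. ∎

## 5 Proof of Theorem 1.2

We prove Theorem 4.4. Add a clock, so that the grammar is timed. Let $E_X$ be the set of effects of $R_X$. Let $W$ be the span of all sets $E_X-E_X$, and call $r=|H|+\dim W$ the *rank*. Since $r\le2d+1$, it suffices to prove:

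**Proposition 5.1.** *In a timed grammar of rank $r$ with $(f,N)$-approximable rules, every $R_X$ is $(J_{2r+2}f,N)$-approximable.*

If $H=\emptyset$, every configuration is low and Lemma 4.6 applies. So let $H\ne\emptyset$, and assume the proposition for lower ranks. We will use constructions of order at most $2r$, and their number will be elementary in $N$. The result then has order $2r+1$, and so is bounded by $J_{2r+2}f$.

Remove empty relations and unproductive nonterminals, and treat the strongly connected components of the grammar from the bottom up. Call the nonterminals of the current component, and the nodes they label, *inner*. Give each lower nonterminal $Y$ used by the component the single rule $Y\to R_Y$, and discard the other nonterminals. This does not increase the rank.

If no rule has two inner children, Lemma 4.5 applies. We assume from now on that some rule does.

### 5.1 Pumpable nodes

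We adapt the notions from Proposition 4.3 to contexts. Fix a number $K$. An interface is *high* if its $2|H|$ hard coordinates are at least $K$. Let $T$ be a set of these coordinates. An interface of an inner nonterminal is *$T$-pumpable* if, after the coordinates in $T$ are raised suitably, some context leads from it to a high interface of an inner nonterminal.

Call $T$ *two-sided* if it contains an entry coordinate and an exit coordinate. Relax the coordinates of such a set $T$. Then the subtrees on either side of the branch to the hole are runs of a grammar with a relaxed counter, which has lower rank. So the relaxed contexts are runs of a monotone automaton with approximable edges.

As before, Proposition 4.3, Lemma 3.4, (O1) and timedness give a number $B$, small in terms of $K$, with the following property. For every two-sided $T$, every $T$-pumpable interface $v$ has a *witness*. This is a context leading to a high interface, whose root and hole interfaces have norm less than $B$, and whose root interface is at most $v$ on the hard coordinates outside $T$.

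Thus, for two-sided $T$, being $T$-pumpable is a small semilinear condition, and (P1) holds. Property (P2) now says that the inner descendants of a node that is not $T$-pumpable are not $T$-pumpable.

A *pair* is a two-sided set with two elements. An inner node is *ready* if, for some pair $T$, it is $T$-pumpable and both coordinates in $T$ are at least $B$. Some witness is then enabled at it.

### 5.2 Runs that cannot be pumped

Let $\Phi_T(X)$ be the set of interfaces in $R_X$ that are not $T$-pumpable. Its monotone closure is timed, because lowering an interface cannot make it pumpable.

**Lemma 5.2.** *For every two-sided $T$ and inner $X$, the set $\Phi_T(X)$ is approximable.*

*Proof.* We use downward induction on $T$. If $T$ contains all hard coordinates, the set is empty. Otherwise it suffices to find an approximable set between $\Phi_T(X)$ and $R_X$.

For all inner $Y$ and all hard coordinates $c\notin T$, add the monotone closure of $\Phi_{T\cup\{c\}}(Y)$ as a leaf rule of $Y$. This changes neither the relations $R_Y$ nor the rank. Take a run whose root is not $T$-pumpable, and use these rules wherever possible.

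Call the remaining non-leaf nodes the *core*. Core nodes are not $T$-pumpable, but they are $(T\cup\{c\})$-pumpable for every $c\notin T$. By (P1), their hard coordinates outside $T$ are below $B$.

Let $I$ be the set of hard counters whose entry coordinate is outside $T$. We assume $I\ne\emptyset$; otherwise exchange entries with exits, and left with right. A core node with nonterminal $Y$ and interface $(x,y)$ is *improvable* if some $(x',y')\in R_Y$ satisfies
$$x'|_I=x|_I,\qquad y'|_I\ge y|_I,\qquad y'|_I\ne y|_I.$$

**Claim 1.** There are at most $|I|B$ pairwise incomparable improvable nodes.

*Proof of claim.* Suppose there are more. Make the rightmost one a hole, and replace each of the others by an improvement. On the counters in $I$, carry the surplus along to the hole, using monotonicity. The other hard counters have their entry coordinates in $T$, so we raise them at the entry of the root until everything left of the hole is enabled. The part to the right of the hole is unchanged.

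Outside $T$, the new hole interface dominates the old one on the hard coordinates. Moreover, one of its entry coordinates $c\notin T$ is at least $B$. It is therefore $(T\cup\{c\})$-pumpable, and $T$-pumpable by (P1). Then the root is $T$-pumpable, a contradiction. ◁

Call a core node *clean* if its subtree contains no improvable core node. By Claim 1, the other core nodes lie on at most $|I|B$ branches.

**Claim 2.** The exits of clean nodes are bounded on $I$ by a number $\beta^*$ independent of the run. It is obtained by one use of the induction hypothesis on the rank and a construction of order $1$.

*Proof of claim.* Fix $i\in I$ and $\beta\ge B$. Add leaf rules that summarize a node all of whose children are leaves. Then store the entry and exit values of counter $i$, up to $\beta$, in the nonterminals. Restrict the rules accordingly, and relax $i$. The resulting timed grammar has lower rank.

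This gives approximable sets $V_Y^\beta\subseteq R_Y$ containing the interfaces of all clean subtrees whose core nodes have exits at most $\beta$ on $I$. Here we use that a leaf with a core sibling shares its entry and exit with core nodes.

Suppose some clean node has an exit of norm greater than $\beta$ on $I$. Choose a lowest such node, with interface $(x,y)$. Its children are leaves or have interfaces in the sets $V^\beta$. So $(x,y)$ lies in an approximable subset of $R_Y$. Restrict this subset to entries that agree with $x$ on $I$, and take a cover. Its size is at most $g(\beta)$, for a bound $g$ independent of $\beta$.

Write $(x,y)=b+Pc$ in a linear set of this cover. By (O2), all periods vanish on the $I$-coordinates of the entry and are nonnegative on those of the exit. If $y|_I$ had norm greater than $g(\beta)$, some period would be nonzero on the latter. For large $t$, the point $b+P(c+(t,\dots,t))$ would then improve the node. Hence this norm lies in $(\beta,g(\beta)]$.

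Repeating the argument, we find clean nodes whose exit norms on $I$ increase strictly, by at most one application of $g$ at a time, up to the maximum. No earlier exit is dominated on $I$ by a later one with the same nonterminal and the same entry on $I$, since the earlier node would be improvable. The number $m$ of possible nonterminals and entries on $I$ is small. Encode the $a$-th possibility by two extra coordinates $(a,m-a)$, and apply Lemma 2.3. ◁

Finally, add the monotone closures of the $V_Y^{\beta^*}$ as leaf rules. All clean subtrees become leaves, and Lemma 4.5 supplies the required set. ∎

### 5.3 Completing the induction

We apply Lemma 4.2 to $R_X$, for inner $X$. Some rule has two inner children, so there is a small derivation from $X$ with two holes labelled $X$. Fixing small elements in its rules gives small moves with $m_1R_Xm_2R_Xm_3\subseteq R_X$. The set $M=E_X+h$ is closed under addition, and so $M\subseteq M-M\subseteq W$.

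*Assumption 1* holds with $A=M$, by relaxing a counter.

For *assumption 2*, note that $\varphi\ge-\varphi(h)$ on $E_X$. Consider a subtree of a run with $\varphi$-effect $a$. Placing it in a fixed small context bounds its $\varphi$-effect from below. Replacing it by a fixed small run bounds its $\varphi$-effect from above. Both operations are possible after raising the counters. Store the $\varphi$-effects in the nonterminals. This replaces $W$ by a subspace of $W\cap\ker\varphi$, and lowers the rank.

For *assumption 3* we distinguish two cases. A *positive loop* is a context from an inner nonterminal to itself that increases all $2|H|$ hard coordinates.

**Case 1: there is a positive loop.** Fully relaxed contexts are approximable, so there is a small positive loop. Choose a small $K$ such that from every high interface some fixed small context leads to an interface enabling the loop. This $K$, and the corresponding $B$, do not depend on $S$.

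For a pair $T$, let $\mathcal D_T$ be the set of interfaces whose two coordinates in $T$ are at least $B$. Let $S\subseteq\mathcal D_T$ be linear of size at most $n$.

If no interface in $S$ is $T$-pumpable, Lemma 5.2 covers $R_X\cap S$. Otherwise some interface in $S$ enables a witness. Follow the witness, go to the loop, repeat it, and return to $X$. A small number of repetitions leaves all hard coordinates above $n$. The two sides of this context form a pump.

So all the monotone relations $R_X\cap\mathcal D_T$ are approximable. Add them as leaf rules. Every node with neither a low entry nor a low exit can now be made a leaf. By Lemma 4.6, $R_X$ is approximable.

**Case 2: there is no positive loop.** Let $\mathcal D$ be the set of all interfaces, and let $S$ be linear of size at most $n$. Choose $K$, small in terms of $n$, so that from every high interface a fixed small context leads to $X$ with all hard coordinates above $n$.

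Add the monotone closures of the sets $\Phi_T(Y)$, for pairs $T$, as leaf rules. Lemma 4.6 then gives approximable sets $R_Y^\circ\subseteq R_Y$ that contain the interfaces of all runs without ready nodes. If $R_X\cap S\subseteq R_X^\circ$, we have a cover.

Otherwise some run with interface in $S$ has a ready node. Hence some context leads from this interface to $X$ with all hard coordinates above $n$. If $S$ had no free coordinate, this context would be a positive loop. So $S$ has a free coordinate, say the entry coordinate of counter $i$; the other side is symmetric.

Choose a ready node with no ready node to its right. Along the branch to it, the subtrees on the right are leaves or have interfaces in the sets $R_Y^\circ$. On the left, relax $i$ and use the induction hypothesis. The branch thus becomes a run of a monotone automaton with approximable edges.

By Proposition 4.3 and (O1), this automaton has a run with small interface that starts with the constants of $S$ and ends where the witness is enabled, apart from the relaxed coordinate. By timedness, a small value of that free coordinate turns it into a genuine context enabling the witness. Append the witness and the fixed context to $X$. This yields a pump.

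In both cases $R_X$ is approximable. For each component we used a fixed number of constructions of order at most $2r$ per set $T$. The parameter $K$ affects only the arguments at which the resulting bounds are evaluated, and is absorbed by (O3). This proves Proposition 5.1, and with it Theorems 4.4 and 1.2. ∎

## 6 Proof of Theorem 1.1

### 6.1 Pumping sets

Fix a PVASS $G$ of dimension $d$. For runs $\rho,\rho'$, write $\rho\le\rho'$ if the following hold:

- the roots have the same nonterminal, and the interface of $\rho'$ dominates that of $\rho$;
- some subtree of $\rho'$ starts with the same rule as $\rho$, has an interface dominating that of $\rho$, and has immediate subtrees that are recursively above those of $\rho$.

**Theorem 6.1** (Leroux, Praveen, Schnoebelen and Sutre [15]). *The relation $\le$ is a well-quasi-order. If $\rho\le\rho_1$ and $\rho\le\rho_2$, with interfaces $v,v_1,v_2$, then some run above both $\rho_1$ and $\rho_2$ has interface $v_1+v_2-v$.*

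The second property is called *amalgamation*. From now on we consider runs of the start symbol with entry $0$, and call their exits *outputs*.

For $e\le d$, let $\mathcal P_e$ be the set of tuples $(x,w_1,\dots,w_e)$ for which there are runs $\rho\le\rho_1,\dots,\rho\le\rho_e$ with outputs $x$ and $x+w_1,\dots,x+w_e$. By amalgamation, the *pumping set* $x+\mathbb Nw_1+\dots+\mathbb Nw_e$ is contained in $\operatorname{Reach}(G)$.

**Lemma 6.2.** *The set $\mathcal P_e$ is approximable with bound $F_{\omega^{O(d^2)}}$. Each of its elements is witnessed by runs whose size is small in terms of its norm.*

*Proof.* Build a monotone grammar with hard counter blocks $c,\delta_1,\dots,\delta_e$. The block $c$ follows $\rho$, and $c+\delta_j$ follows $\rho_j$. Give each nonterminal $X$ a copy $X'$, which takes over the rules of $X$, with terminals acting on $c$ only.

The only rule of $X$ is $X\to Q_X[X']$. The relation $Q_X$ leaves $c$ unchanged on both sides. For each $j$, it requires that a context of $G$ from $X$ to $X$, possibly empty, leads from the outer values of $c+\delta_j$ to the inner ones.

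This relation is monotone. It is approximable by Theorem 4.4, Proposition 4.3 and Lemma 3.2. By the definition of $\le$, the outputs of the new grammar are exactly the elements of $\mathcal P_e$. Apply Theorem 4.4 again.

For the second claim, first add to $G$ a counter that counts leaves. It does not affect the order, because $\rho_j$ has at least as many leaves as $\rho$ before each matched position. Now use (O1). ∎

### 6.2 The upper bound

In this subsection, *small* refers to the bound of Lemma 6.2.

**Proposition 6.3.** *Let $L=L(b,P)$ have dimension $e$, and assume $\dim(L\setminus\operatorname{Reach}(G))<e$. Then small pumping sets cover $L$ up to a set of dimension less than $e$.*

*Proof.* The case $e=0$ is trivial. Let $V=\operatorname{span}(P)$ and $\Lambda=V\cap\mathbb Z^d$. We consider only runs with output in $b+\Lambda$, and put $\mathcal P=\mathcal P_e\cap((b+\Lambda)\times\Lambda^e)$.

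Every such run is above one of finitely many runs $\tau_i$. We have no bound on their number or size. Let $O_i$ be the set of outputs of runs above $\tau_i$, and call $i$ *large* if $\dim O_i=e$. Let $C_i\subseteq V$ consist of the positive rational multiples of the output differences of runs $\rho\le\rho'$ above $\tau_i$. For a modulus $m$ and a class $\gamma$ of $b+\Lambda$ modulo $m\Lambda$, put
$$D_\gamma=\bigcup\{C_i^{\,e}\mid i\text{ large},\ O_i\cap\gamma\ne\emptyset\}\subseteq V^e .$$

**Step 1: for a suitable small $m$, the sets $D_\gamma$ have small descriptions.**

Starting with $U=V^e$, cover $\mathcal P\cap(\mathbb Z^d\times U)$. For each linear set $L'$ of the cover, let $C(L')\subseteq U$ be the projection of its cone of periods to $V^e$. Repeat with $U$ the span of each proper face of each $C(L')$. This stops after at most $e^2+1$ rounds, so all the sets $L'$ are small.

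Call $L'$ *wide* if its cone of periods contains $e$ independent vectors of $V\times\{0\}$. Choose a small $m$ such that $m\Lambda\subseteq P\mathbb Z^p$, and such that the lattice of periods of every wide $L'$ contains $m\Lambda\times\{0\}$. Call $L'=L(b',P')$ *$\gamma$-wide* if it is wide and $b'+P'\mathbb Z^{p'}$ contains $\gamma\times\{0\}$. We claim
$$D_\gamma=\bigcup\{\operatorname{relint}C(L')\mid L'\text{ is }\gamma\text{-wide}\}. \tag{2}$$

"$\subseteq$": Let $w\in C_i^{\,e}$, with $i$ large and $O_i\cap\gamma\neq\emptyset$. After scaling $w$, amalgamation gives a single run $\rho\ge\tau_i$ from which every entry of $w$ can be pumped. The same then holds for every run above $\rho$.

The outputs in $\gamma$ of runs above $\rho$ form a set $O$ of dimension $e$. To see this, amalgamate over $\tau_i$ one run with output in $\gamma$, $m$ copies of $\rho$, and $m$ copies of an arbitrary run above $\tau_i$. We have $O\times\{j!\,w\}\subseteq\mathcal P$ for all $j$.

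Take a space $U$ of the construction that contains $w$ and has least dimension. Some $L'$ in its cover contains, for infinitely many $j$, an $e$-dimensional subset of $O\times\{j!\,w\}$. A fibre of $L'$ is a finite union of translates of the monoid of period combinations with zero $V^e$-part. So $L'$ is wide.

Since $C(L')$ is closed, it contains $w$. By the choice of $U$, the vector $w$ lies in its relative interior. Finally, $(0,w)$ is in the span of the periods, so $(0,j!\,w)$ is in their lattice for large $j$. Hence $L'$ is $\gamma$-wide.

"$\supseteq$": We first prove a stronger statement, which we also need in Step 4.

> (∗) Let $L'$ be $\gamma$-wide, and let $w\in\operatorname{relint}C(L')$ be integral. Replace $w$ by a suitable small multiple, and let $q$ be a multiple of $m$. Then for every multiple $t$ of $m$ above a small threshold, every class of $\gamma$ modulo $tq\Lambda$ contains a point $x$ with $(x,tw)\in\mathcal P$ and $|x|\le\Delta t$.

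Here $\Delta$ and the threshold are small in terms of $|w|$ and $q$.

After scaling $w$, there is a small positive integer vector $c_1$ with $P'c_1=(u,w)$ for some $u\in\Lambda$. Choose a small integer vector $c_0$ with $b'+P'c_0=(x_0,0)$ and $x_0\in\gamma$. Choose independent vectors $(z_1,0),\dots,(z_e,0)$ that are small natural combinations of the periods.

Every $z\in m\Lambda$ can be written as $z_0+\sum_l k_lz_l$, where the $k_l$ are integers and $(z_0,0)$ is a small vector of the lattice of periods. Reduce the $k_l$ modulo $tq$. We obtain $z'\equiv z$ modulo $tq\Lambda$ with $(z',0)=P'c_z$, where the entries of $c_z$ lie in $[-\Delta,\Delta t]$.

The entries of $c_0+tc_1+c_z$ then lie in $[t-\Delta,\Delta t]$, after enlarging $\Delta$. So (1) gives $(x_0+tu+z',tw)\in\mathcal P$. As $z$ was arbitrary and $tu\in m\Lambda$, this proves (∗).

The points $x$ in (∗) meet $\Omega(t^e)$ classes, whereas the sets $O_i$ with $i$ not large meet only $O(t^{e-1})$ classes. For large $t$, some $x$ therefore comes from a run above $\tau_i$ with $i$ large. So $w\in D_\gamma$, which proves (2).

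**Step 2: a small arrangement.**

For $u,u'\in V$, write $u\sim u'$ if for all $\gamma$ and all $w_2,\dots,w_e$,
$$(u,w_2,\dots,w_e)\in D_\gamma\iff(u',w_2,\dots,w_e)\in D_\gamma .$$
This equivalence has finite index, because vectors belonging to the same sets $C_i$ are equivalent. Its classes are closed under positive scaling.

By (2), its restriction to $\Lambda$ has a small Presburger definition. Consider the set of least representatives, ordered first by norm and then lexicographically. This set is finite and has a small definition. It therefore has a small semilinear presentation without nonzero periods, and so its elements are small.

By quantifier elimination over $(\mathbb Q,+,<)$, each class is now a Boolean combination of small linear inequalities. These can be taken homogeneous, because the class is closed under scaling.

Add the facets of $\operatorname{cone}(P)$ and the coordinate hyperplanes. We obtain a small arrangement that divides $V$ into relatively open pointed cones, its *cells*, each inside one class. Since $D_\gamma$ is invariant under permuting the entries of a tuple, membership in $D_\gamma$ depends only on the cells of the entries.

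In each nonzero cell contained in $\operatorname{cone}(P)$, choose a small vector of $m\Lambda\cap P\mathbb N^p$. A *flag* is a sequence $\sigma_1,\dots,\sigma_e$ of such cells, where $\sigma_j$ has dimension $j$ and lies in the closure of the next cell. The chosen vectors $v_1,\dots,v_e$ of a flag are independent. The cones they generate, over all flags, form a barycentric subdivision and cover $\operatorname{cone}(P)$.

**Step 3: $(v_1,\dots,v_e)\in D_\gamma$ for every flag and every class $\gamma$ meeting $L$.**

This step adapts an argument of Leroux [13]. Fix $x\in L\cap\gamma$. For $a\in\mathbb N^e$, the point $x+\sum_j a_jv_j$ is in $L\cap\gamma$. If it is reachable, choose a run $\rho_a$ for it, and colour $a$ by an index $i$ with $\tau_i\le\rho_a$. Otherwise give $a$ one extra colour.

Call a subset of $\mathbb N^e$ *thick* if there are infinitely many $a_e$ for which there are infinitely many $a_{e-1}$, and so on down to $a_1$, such that $a$ belongs to it. In a finite partition of a thick set, some part is thick. No hyperplane is thick, so thick sets have dimension $e$. Consequently some colour class is thick. By the hypothesis on $L$ its colour is an index $i$, and this index is large.

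For each $j$, the class contains an infinite sequence with fixed $a_{j+1},\dots,a_e$ and pairwise distinct $a_j$. By Theorem 6.1 and Dickson's lemma, two of its members satisfy $a\le a'$, $a_j<a'_j$ and $\rho_a\le\rho_{a'}$. The difference of their outputs is $\sum_{l\le j}(a'_l-a_l)v_l$, which lies in $\sigma_j\cap C_i$.

So $D_\gamma$ meets $\sigma_1\times\dots\times\sigma_e$. By Step 2 it contains $(v_1,\dots,v_e)$.

**Step 4: the pumping sets.**

Apply (2) and (∗) to each flag tuple $w$ and each class $\gamma$ meeting $L$. Choose $q$ small such that $q\Lambda$ is contained in the lattice generated by the entries of $w$, and choose $t$ small. The resulting pumping sets $L(x,tw)$ are small, and their bases meet every class of $\gamma$ modulo $tq\Lambda$. By Lemma 2.1 they cover $\gamma\cap(b+\operatorname{cone}(w))$ up to dimension less than $e$. These sets, over all $w$ and $\gamma$, contain $L$. ∎

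**Theorem 6.4.** *Let $S$ be semilinear. The set $\operatorname{Reach}(G)\cap S$ is semilinear if and only if it is contained in the union of the small pumping sets.*

*Proof.* If it is contained in this finite union, it equals the intersection of the union with $S$, and so is semilinear.

Conversely, assume that $A=\operatorname{Reach}(G)\cap S$ is semilinear. We use induction on $\dim S$. Take a cover of $A$, and let $L=L(b,P)$ be one of its linear sets. By (O2), $\dim L\le\dim S$.

We have $\dim(L\setminus A)<\dim L$. Otherwise the semilinear set $L\setminus A$ would contain a linear set of the same dimension as $L$. The sum of its periods lies in the relative interior of $\operatorname{cone}(P)$. So $L\setminus A$ would contain a ray $b+P(c+\mathbb Nc')$ with $c'$ positive, contradicting (1).

By Proposition 6.3, small pumping sets cover $L$ up to a small semilinear set of lower dimension. Intersect this remainder with $S$ and recurse. The depth is at most $d+1$. ∎

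This gives the upper bounds of Theorem 1.1. Enumerate all tuples of runs up to the size bound given by Theorem 6.4 and Lemma 6.2. Let $Y$ be the union of the pumping sets they witness. Then test whether $\operatorname{Reach}(G)$ meets $S\setminus Y$.

If it does, a small run shows this, by Theorem 1.2 and (O1) applied with a leaf counter. So a second bounded search decides the test. If it does not, $Y\cap S$ is a presentation of $\operatorname{Reach}(G)\cap S$. The running time is elementary in $F_{\omega^{O(d^2)}}(n)$, with absolute constants, where $n$ is at most exponential in the length of the input.

### 6.3 The lower bound

We combine the weak computers of [15, 16] with the rewarded zero tests of [3, 14]. Comparing a maximal output with its predecessor goes back to the work on finite containment [12, 17].

Consider a problem in $\mathbf F_{\omega^k}$ with $k\ge1$, or in $\mathbf F_{\omega^\omega}$. By [19], a reduction can turn an instance into a deterministic two-counter machine $\mathcal M$ and a number $n\ge1$ with the following property. Started with zero counters, $\mathcal M$ halts within $F_{\omega^k}(n)$ steps, and it accepts exactly if the instance is positive. For $\mathbf F_{\omega^\omega}$ we take $k=n+1$. We assume that $\mathcal M$ accepts with zero counters.

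**A weak computer.** Use counters $r,s,\kappa_0,\dots,\kappa_{k-1}$, and write $c^+$ and $c^-$ for incrementing and decrementing a counter $c$. The rules, for $1\le i<k$, are
$$\begin{aligned}
\mathsf F&\to r^+\ \mid\ \kappa_0^-\,\mathsf A\,\kappa_0^+\ \mid\ \kappa_i^-\,\mathsf L_i\,\kappa_i^+, &
\mathsf A&\to r^-s^+\,\mathsf A\,\mathsf F\ \mid\ \mathsf P\,\mathsf F,\\
\mathsf L_i&\to r^-s^+\kappa_{i-1}^+\,\mathsf L_i\,\kappa_{i-1}^-\ \mid\ \kappa_{i-1}^+\,\mathsf P\,\mathsf F\,\kappa_{i-1}^-, &
\mathsf P&\to s^-r^+\,\mathsf P\ \mid\ \varepsilon .
\end{aligned}$$
The counters $\kappa$ encode the ordinal $\alpha=\omega^{k-1}\kappa_{k-1}+\dots+\kappa_0$, and every run of $\mathsf F$ restores them. A call of $\mathsf F$ makes at most $r+1$ direct calls of $\mathsf F$, all with smaller ordinals. By induction on $\alpha$, it has finitely many exits from each entry.

Also by induction, $\mathsf F$ can turn $(r,s)=(m,0)$ into $(F_\alpha(m),0)$: choose the least $i$ with $\kappa_i>0$ and run all loops to exhaustion.

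Start with $r=n$ and $\kappa_{k-1}=n+1$. The possible final values of $r$ then have a finite maximum $B$, and $B\ge F_{\omega^k}(n)$.

**Rewarded zero tests.** Next, repeat $r^-u^+c_0^+$ some number $b\le B$ of times. Simulate $\mathcal M$ on counters $c_1,c_2$, keeping $c_0+c_1+c_2=b$. A test for $c_1=0$ decrements $u$ and then executes four loops, which move tokens
$$c_2\to c_1,\qquad c_0\to c_2,\qquad c_2\to c_0,\qquad c_1\to c_2 .$$
Each iteration also increments a reward counter $z$. The test for $c_2=0$ is symmetric.

The first two loops earn at most $b-c_1$, and the last two at most $b$. So a test earns at most $2b$. It earns exactly $2b$ if and only if the tested counter is zero and all four loops are exhaustive, in which case the counters are restored.

Hence $z\le Z:=2B^2$. Equality holds exactly when $b=B$ and $B$ tests are performed, all with full reward.

**The reduction.** After producing $b$, the PVASS chooses between two branches. Both use two further counters $p,q$.

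1. Perform tests for $c_1=0$ any number of times, decrement $z$ at least once, and set $p,q$ arbitrarily.
2. Simulate $\mathcal M$ until it accepts, perform further tests for $c_1=0$, and produce any $(p,q)$ with $1\le q\le2^p$. For the last step use the rules $\mathsf E\to q^+\mid p^+\,\mathsf E\,\mathsf D$ and $\mathsf D\to\varepsilon\mid q^-\,\mathsf D\,q^+q^+$ from [15].

Finally, all counters other than $z,p,q$ are incremented and decremented at will. The reachability set is thus a product of copies of $\mathbb N$ with its projection to $(z,p,q)$.

If $\mathcal M$ rejects, the second branch cannot reach $z=Z$. The projection is then $[0,Z-1]\times\mathbb N^2$, which is semilinear.

If $\mathcal M$ accepts, the projection has the additional slice $\{Z\}\times\{(p,q)\mid1\le q\le2^p\}$, and is not semilinear.

The construction uses $k+9$ counters. This completes the proof of Theorem 1.1. ∎

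### 6.4 Corollaries

**Corollary 6.5.** *If the reachability set of a PVASS of dimension $d$ and size $n$ is semilinear, it has a presentation of size at most $F_{\omega^{O(d^2)}}(n)$. In dimension $k+9$, there are PVASS of size $O(n+k)$ whose reachability sets are semilinear but have no presentation of size below $F_{\omega^k}(n)$.*

*Proof.* The first claim is Theorem 6.4. For the second, keep only the first branch of the reduction. The counter $z$ is bounded, so its largest value $Z-1$ must occur in a base vector. ∎

**Corollary 6.6.** *Inclusion and equality of the reachability sets of two PVASS, at least one of which is semilinear, are $\mathbf F_{\omega^\omega}$-complete.*

*Proof.* By Theorem 1.1, find a semilinear one and compute a presentation $S$. Let $G$ be the other system. The inclusion $\operatorname{Reach}(G)\subseteq S$ is decided by a bounded search, as in Section 6.2. For $S\subseteq\operatorname{Reach}(G)$, decide whether $\operatorname{Reach}(G)\cap S$ is semilinear, and if so compare its presentation with $S$.

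For hardness, omit $p,q$ from the reduction, and compare the system with only the first branch to the system with both. Both reachability sets are semilinear, and they are equal exactly when $\mathcal M$ rejects. ∎

## 7 Conclusion

Semilinearity is hyper-Ackermann-complete for PVASS, while it is Ackermann-complete for VAS. The upper bound comes from a decomposition theorem that needs only two properties of the rules of a grammar, monotonicity and approximability. This generality let us apply it to the embedding order on runs as well as to the runs themselves.

Two questions remain open. In fixed dimension, the exponent of $\omega$ lies between $d-9$ and $O(d^2)$. More importantly, our lower bound does not carry over to reachability: semilinearity can single out the maximal output of a weak computer, and we know no way for a reachability query to do so. The complexity of PVASS reachability thus still lies between Ackermann and hyper-Ackermann; see [2] for lower bounds in fixed dimension.
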